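\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Operator orderings that eliminate cosmological singularities in the presence of anisotropy and scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wheeler-DeWitt equation depends on a choice of operator ordering. Demaerel and Struyve found orderings that stop the quantum flux into the big bang or big crunch of a flat isotropic dust universe, and asked whether this is possible in other models. We show that their power-law orderings fail as soon as a massless or massive scalar field is added. We then prove that a single ordering, depending only on the scale factor, stops the flux in all diagonal class A Bianchi models, including the mixmaster universe, with any number of scalar fields and any continuous potential that is bounded below. Only integrability conditions are imposed on the wave function, and no approximation is made. We also classify the logarithmico-exponential orderings for which, in all these models, the flux vanishes along a sequence of surfaces approaching the singularity. They are those whose ordering function vanishes or diverges faster than every power of the scale factor.
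\end{abstract}

\section{Introduction}

In canonical quantum gravity the Hamiltonian constraint becomes the Wheeler-DeWitt equation \cite{dewitt}. The constraint contains products of the metric and its momenta, so the equation is fixed only after these have been ordered. Different orderings can differ greatly at small volume, where general relativity predicts a singularity. The fate of the singularity may therefore depend on the ordering.

Demaerel and Struyve \cite{ds} studied this dependence with the criterion that a singularity is absent when the conserved current of the Wheeler-DeWitt equation has no flux into singular metrics. They considered a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe with Brown-Kucha\v{r} dust \cite{bk}, and orderings given by a power $a^m$ of the scale factor. Such an ordering produces an inverse-square potential. If $|m-1|\geq 3$, square integrability of the wave function and of its derivative with respect to the dust variable forces the current to vanish at $a=0$. They left open whether the same can be achieved with a scalar field or in other minisuperspace models.

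There is a known obstacle. The kinetic energy of an anisotropy or a scalar field gives an attractive inverse-square potential of unbounded strength, which at large momentum overcomes a repulsive one \cite{gt,piazza}. For a free massless field, unitary bouncing models have instead been obtained by choosing a self-adjoint extension, that is, a boundary condition \cite{gryb,gmp}. Kiefer, Kwidzinski and Piontek \cite{kkp} showed that the current of a Bianchi I wave packet tends to zero pointwise at the singularity. This is due to the spreading of the packet, and the total flux stays constant. For Bianchi IX, the mixmaster universe, the variables do not separate. Bergeron et al.\ \cite{bergeron} found a bounce in that model from affine quantization, using adiabatic and semi-classical approximations. A vanishing flux has also been obtained in an isotropic model by adding noise to the dynamics \cite{keshav}. We know of no earlier proof that an ordering removes the flux in the mixmaster model, or for scalar fields with a general potential.

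In this paper we give such a proof. The underlying idea is that, for matter obeying the dominant energy condition, $a^6$ times the energy density cannot increase during contraction. Up to a harmless term, the same is true of the anisotropy energy. The ordering contributes a barrier that competes with these quantities. If the barrier grows without bound, every part of the wave should eventually be turned back, whatever its momentum and however its modes are coupled. We make this precise with a monotone energy, so that no decomposition into modes is needed. The technique of monotone and exponentially weighted energies is that of Kato \cite{kato} and of Agmon and Nirenberg \cite{an}. To show that solutions exist, we use the standard duality between weighted estimates and solvability \cite{hormander}.

In the next section we introduce the models and show that power-law orderings fail (Theorem~\ref{fail}). We then prove the main result, the absence of flux for steeper orderings (Theorem~\ref{main}). Finally we show that the solutions to which it applies form a maximal flux-free space (Theorem~\ref{maximal}), and we classify the orderings.

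\section{Minisuperspace with dust, anisotropy and scalar fields}

\subsection{The Wheeler-DeWitt equation and its current}

We take $\hbar=c=1$. A diagonal class A Bianchi metric has the form $N^2\ud t^2-a^2\sum_i X_i(\sigma^i)^2$, with invariant one-forms $\sigma^i$ and
\[
X_{1,2}=\ee^{2\beta_+\pm2\sqrt3\beta_-},\qquad X_3=\ee^{-4\beta_+}.
\]
The spatial scalar curvature is $-U_B/a^2$, where
\[
U_B=\frac12\sum_i n_i^2X_i^2-\sum_{i<j}n_in_jX_iX_j
\]
and the $n_i\in\{0,\pm1\}$ specify the Bianchi type. The function $U_B$ is bounded below. Indeed, if $n_3=0$ it equals $\frac12(n_1X_1-n_2X_2)^2$. For type VIII it equals $\frac12(X_1-X_2)^2+\frac12X_3^2+X_3(X_1+X_2)$. For type IX its minimum is $-3/2$ (see, e.g., \cite{bergeron}). The FLRW models are obtained by omitting $\beta_\pm$ and taking $U_B$ constant.

The matter consists of Brown-Kucha\v{r} dust, with dust variable $T$, and canonical scalar fields $\phi$ with a continuous potential $U_S(\phi)$ that is bounded below. A cosmological constant of either sign is included in $U_S$. As in \cite{ds}, $V$ is the comoving volume, $\kappa=\sqrt{4\pi G/3}$ and $M=V/\kappa^2$. With $y=(\beta_+,\beta_-,\kappa\phi)\in\R^d$, the Hamiltonian constraint is
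\[
p_T+\frac1{2M}\left(-\frac{p_a^2}{a}+\frac{p_y^2+U(a,y)}{a^3}\right)=0,\qquad
U=\frac{M^2}{6}a^4U_B+2MVa^6U_S .
\]
We will only use that $U$ can be written as a finite sum
\begin{equation}
U(a,y)=\sum_j a^{k_j}U_j(y)-c_4a^4-c_6a^6,\qquad 0\le k_j\le6,\quad U_j\ge0,
\label{model}
\end{equation}
with continuous $U_j$ and constants $c_4,c_6\geq0$. By a \emph{model} we mean any potential of this form, with any $d\ge1$. A fluid whose pressure is $1-k/3$ times its energy density contributes a term proportional to $a^k$, so the range of the $k_j$ is the one allowed by the dominant energy condition.

For a smooth function $f(a)>0$ we order $p_a^2/a$ as $(af)^{-1}p_afp_a$. The Wheeler-DeWitt equation for $\psi(a,y,T)$ is then
\begin{equation}
\ii\pa_T\psi=\frac1{2M}\left[\frac1{af}\pa_a(f\pa_a\psi)+\frac1{a^3}(-\Delta_y+U)\psi\right].
\label{wdw}
\end{equation}
Orderings of this kind are mentioned in a footnote of \cite{ds}, where the case $f=a^m$ is analyzed. The conserved current has components
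\[
j_T=af|\psi|^2,\qquad j_a=-\frac fM\im(\psi^*\pa_a\psi),\qquad j_y=\frac f{Ma^2}\im(\psi^*\nabla_y\psi).
\]
For an interval $I$ of values of $T$, which may be all of $\R$, put
\[
\Phi_I(a)=\int_I\ud T\int_{\R^d}\ud y\,|j_a(a,y,T)| .
\]
We call the same integral without the absolute value the net flux. The no-flux criterion of \cite{ds} becomes
\begin{equation}
\lim_{a\to0}\Phi_I(a)=0 .
\label{strong}
\end{equation}
We also consider the weaker criterion
\begin{equation}
\liminf_{a\to0}\Phi_I(a)=0 .
\label{weak}
\end{equation}
It serves the same purpose, because a flow line that ends at $a=0$ must cross all but finitely many of any sequence of surfaces $a=a_n\to0$. Flux integrals are used in this way in Bohmian mechanics \cite{berndl}.

Now let $s=-\ln a$, so that the singularity lies at $s=+\infty$, and denote $\pa_s$ by a prime. With $g=\sqrt{f/a}$ and $u=g\psi$, equation \eqref{wdw} becomes
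\begin{equation}
u''+A(s)u-w(s)u=F,
\label{ode}
\end{equation}
where $F=2\ii M\ee^{-3s}\pa_Tu$ and
\[
A(s)=-\Delta_y+\sum_j\ee^{-k_js}U_j,\qquad w=w_f+c_4\ee^{-4s}+c_6\ee^{-6s},\qquad w_f=\frac{g''}{g}.
\]
The ordering enters only through the barrier $w_f$. For $f=a^m$ this is the constant $(m-1)^2/4$.

We regard $u(s)$ as an element of $\cH=L^2(\R^d\times I)$, with norm $\|\cdot\|$. The $A(s)$ are closed quadratic forms on the common domain $\cD$ of those $v\in\cH$ for which $\nabla_yv$ and all $U_j^{1/2}v$ are square integrable. By \eqref{model} they satisfy
\begin{equation}
A\ge0,\qquad -6A\le A'\le0 .
\label{mono}
\end{equation}
Since $j_a=M^{-1}\im(u^*u')$, the net flux is $M^{-1}\im\la u,u'\ra$, and
\begin{equation}
M\Phi_I\le\|u\|\,\|u'\| .
\label{cs}
\end{equation}

\subsection{Admissible solutions}

Like \cite{ds}, we treat \eqref{wdw} as a partial differential equation and do not demand a unitary evolution in $T$. We say that a solution has \emph{finite energy} if $u\in L^2(0,S;\cD)$ and $u'\in L^2(0,S;\cH)$ for every finite $S$. This is a regularity condition which ensures that the flux is defined. It does not restrict the growth of $\psi$ as $a\to0$. We call a finite-energy solution \emph{admissible on $I$} if
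\begin{equation}
\int_I\ud T\int_{\R^d}\ud y\int_0^1\ud a\,af\left(|\psi|^2+|\pa_T\psi|^2\right)<\infty .
\label{adm}
\end{equation}
This is the integrability condition of \cite{ds}, integrated over $I$ and imposed only near the singularity. It is equivalent to
\begin{equation}
\int_0^\infty\left(\ee^{-3s}\|u\|^2+\ee^{3s}\|F\|^2\right)\ud s<\infty .
\label{adm2}
\end{equation}

We use the standard theory of hyperbolic equations with a $C^1$ family of closed semi-bounded forms on a fixed domain \cite[Ch.~3, Sec.~8]{lm}. If $F\in L^2_{\rm loc}(\cH)$, then for Cauchy data in $\cD\times\cH$ at any $s$, equation \eqref{ode} has a unique finite-energy solution. This solution lies in $C(\cD)\cap C^1(\cH)$. Its energy
\[
E=\|u'\|^2+\la u,(A-w)u\ra
\]
and its net flux are locally absolutely continuous, with
\begin{equation}
E'=\la u,(A'-w')u\ra+2\re\la u',F\ra,\qquad \left(\im\la u,u'\ra\right)'=\im\la u,F\ra .
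\label{identities}
\end{equation}
Every finite-energy solution is of this kind, since it has data in $\cD\times\cH$ at almost every $s$.

To construct solutions we use wave packets
\begin{equation}
u(s,y,T)=\frac1{\sqrt{2\pi}}\int_K\ud\mu\,\ee^{\ii\mu T}u(s,y,\mu),
\label{packet}
\end{equation}
where the dust mass $\mu$ ranges over a compact interval $K\subset[0,\infty)$ of positive length. For these we take $\cH=L^2(\R^d\times K)$. Then $F=-2M\mu\ee^{-3s}u$. We include $2M\mu\ee^{-3s}$ in $A$, which preserves \eqref{mono}, and obtain
\begin{equation}
Lu:=u''+(A-w)u=0 .
\label{hom}
\end{equation}
Let $\cS$ be the space of finite-energy solutions of \eqref{hom}, and let $\cS_0$ be the subspace on which $\int_0^\infty\ee^{-3s}\|u\|^2\ud s<\infty$. By Plancherel's theorem, $\cS_0$ consists of the packets \eqref{packet} that are admissible on $I=\R$. By \eqref{identities}, the net flux of an element of $\cS$ does not depend on $a$.

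\subsection{Power-law orderings}

We first show that a bounded barrier is not enough. The mechanism in case (a) below is the one noted in \cite{gt,piazza}. In case (b) the momenta need not be conserved.

\begin{theorem}\label{fail}
Suppose that either
\begin{itemize}
\item[(a)] $\int_0^\infty|w_f'|\,\ud s<\infty$ and the $U_j$ do not depend on the coordinate $y_1$, or
\item[(b)] $f=a^m$, the $k_j$ are positive integers and the $U_j$ are polynomials.
\end{itemize}
Then there is a solution, admissible on $\R$, whose net flux is a nonzero constant. It violates both \eqref{strong} and \eqref{weak}.
\end{theorem}

Both cases allow every power $m$. Case (a) covers Bianchi I, Bianchi II (after a rotation of $\beta_\pm$) and every model with a free massless scalar field. Case (b) covers FLRW models of any curvature with massive or polynomially interacting scalar fields.

\begin{proof}
(a) Let $\xi_1$ be the Fourier variable of $y_1$. Choose $u(0)\in\cD$ nonzero, with Fourier support in $\xi_1^2\ge1+\sup_{s\geq0}|w|$, and solve \eqref{hom} with $u'(0)=\ii u(0)$. The projection on this set of momenta commutes with $A(s)$, so the support condition holds for all $s$. Hence $E\ge\|u\|^2$ for $s\geq0$, and \eqref{mono} and \eqref{identities} give $E'\le|w'|E$. Thus $\|u\|$ is bounded and $u\in\cS_0$, while $\im\la u,u'\ra=\|u(0)\|^2>0$.

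(b) With $\nu=(m-1)/2$ we have
\[
L=\pa_s^2-\Delta_y-\nu^2+\sum_{k=1}^6\ee^{-ks}P_k(y,\mu)
\]
for certain polynomials $P_k$. Let $b_0(\xi)\neq0$ be smooth with compact support in $|\xi|^2>\nu^2$, and put $\omega=\sqrt{|\xi|^2-\nu^2}$. Define $u_l$ by its Fourier transform in $y$,
\[
\hat u_l=\ee^{\ii\omega s}\sum_{n=0}^l\ee^{-ns}b_n(s,\xi,\mu),
\]
where $b_n=0$ for $n<0$ and, for $n\geq1$,
\[
\left[\pa_s^2+2(\ii\omega-n)\pa_s+n(n-2\ii\omega)\right]b_n
=-\ee^{-\ii\omega s}\sum_kP_k(\ii\nabla_\xi,\mu)\left(\ee^{\ii\omega s}b_{n-k}\right).
\]
The operator on the left is invertible on polynomials in $s$, because $n(n-2\ii\omega)\ne0$. By induction, each $b_n$ can be taken to be a polynomial in $s$ with smooth coefficients whose $\xi$-support lies in that of $b_0$. In $Lu_l$ all orders $\ee^{-ns}$ with $n\le l$ cancel, so $\|Lu_l\|=O(\ee^{-ls})$.

Since $w$ is bounded, \eqref{mono} and \eqref{identities} show that the norm $(\|z'\|^2+\la z,(A+1)z\ra)^{1/2}$ of a solution of $Lz=0$ changes by at most a factor $\ee^{\Gamma|s_1-s_2|}$ between $s_1,s_2\ge0$, for a fixed $\Gamma$. Take $l>\Gamma$. Duhamel's integral, taken from $s=\infty$, then converges. It gives a solution of $Lz=-Lu_l$ for which this norm is $O(\ee^{-ls})$. So $u=u_l+z$ solves \eqref{hom} and is bounded in $\cH$. Hence $u\in\cS_0$. The constant $\im\la u,u'\ra$ equals its limit as $s\to\infty$, which is $|K|\int\omega|b_0|^2\ud\xi>0$.
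\end{proof}

\subsection{Repulsive orderings}

We call an ordering \emph{repulsive} if $w_f>0$ for large $s$ and
\begin{equation}
\int^\infty\min(w_f',1)\,\ud s=\infty,\qquad \lim_{s\to\infty}\ee^{3s}\frac{w_f'}{w_f}=\infty .
\label{rep}
\end{equation}
These conditions make $w_f$ increase to infinity. They allow arbitrarily slow growth and only exclude certain staircase-like barriers. We call the ordering \emph{strongly repulsive} if $w_f'\ge\gamma w_f>0$ for some $\gamma>0$ and all large $s$. This implies \eqref{rep}. An example is
\begin{equation}
f(a)=a^m\exp\left[(a_0/a)^r\right],
\label{example}
\end{equation}
with any real $m$ and any $a_0,r>0$. Here
\[
w_f=\frac14\left[1-m+r(a_0/a)^r\right]^2+\frac{r^2}2(a_0/a)^r ,
\]
so that $w_f'/w_f\to2r$. For $a\gg a_0$ the ordering \eqref{example} approaches the power law $a^m$.

\begin{theorem}\label{main}
Consider any model \eqref{model}, any interval $I\subseteq\R$ and any solution of \eqref{wdw} that is admissible on $I$. If the ordering is repulsive, then \eqref{weak} holds and the net flux tends to zero as $a\to0$. If the ordering is strongly repulsive, then \eqref{strong} holds.
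\end{theorem}

For a repulsive ordering we have $w_f\to\infty$ and $\ee^{3s}w_f'\to\infty$. Hence $w/w_f\to1$ and $w'/w_f'\to1$, and \eqref{rep} holds for $w$ as well. We fix $s_0\ge0$ such that
\begin{equation}
w\ge1,\qquad w'\ge36\,\ee^{-3s}w\qquad\text{for }s\ge s_0 .
\label{s0}
\end{equation}
In the strongly repulsive case we may also assume that $w'\ge\gamma w$ for $s\geq s_0$, after decreasing $\gamma$.

The main step is the following estimate. It says that a solution which grows no faster than a power of $1/a$ must in fact be small on average. Below, $C$ denotes numerical constants.

\begin{lemma}
Let the ordering be repulsive. Let $u$ be a finite-energy solution of \eqref{ode}, with any source $F$ for which
\[
B=\|u'(s_0)\|^2+\la u(s_0),(A(s_0)+1)u(s_0)\ra+\int_{s_0}^\infty\ee^{3s}\|F\|^2\ud s
\]
is finite. Suppose that $\int_{s_0}^\infty\ee^{-2ps}\|u\|^2\ud s<\infty$ for some $p>0$. Then
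\begin{equation}
\int_{s_0}^\infty w'\|u\|^2\ud s\le CB,\qquad \|u'\|^2\le CB+w\|u\|^2\quad\text{for }s\ge s_0 .
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
We use a weight that is bounded up to an arbitrarily large value $S>s_0$ and afterwards overtakes $\ee^{ps}$. Choose $\varepsilon>0$ with $4\varepsilon^2+4(1+\sqrt p)^3\varepsilon\le1/4$. Put $\zeta(s)=0$ for $s\le S$ and
\[
\zeta(s)=\min\left(\sqrt p,\ \varepsilon\int_S^s\min(w',1)\right)\qquad\text{for }s\ge S .
\]
Let $\theta=\ee^{-3s/2}+\zeta$ and $\lambda=\theta^2$. On $[s_0,\infty)$ the function $\lambda$ is bounded and Lipschitz. It satisfies $\lambda\ge\ee^{-3s}$, with equality on $[s_0,S]$. By \eqref{rep}, $\lambda\ge p$ for large $s$. The two terms in $\theta'$ have opposite signs, so by \eqref{s0}
\begin{equation}
\frac{\lambda'^2}{\lambda}+2\lambda\lambda'=4\theta'^2+4\theta^3\theta'
\le9\ee^{-3s}+\left[4\varepsilon^2+4(1+\sqrt p)^3\varepsilon\right]w'\le\frac{w'}2 .
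\label{weight}
\end{equation}

Put $\Lambda=\int_{s_0}^s\lambda$, $h=\ee^{-\Lambda}u$ and $G=\ee^{-\Lambda}F$. Both $h$ and $G$ lie in $L^2(s_0,\infty;\cH)$, and
\begin{equation}
h''+(A-w+\lambda^2)h=G-2\lambda h'-\lambda'h .
\label{heq}
\end{equation}
The energy $E_\lambda=\|h'\|^2+\la h,(A-w+\lambda^2)h\ra$ obeys
\[
E_\lambda'=-4\lambda\|h'\|^2+2\re\la h',G\ra-2\lambda'\re\la h',h\ra+\la h,(A'-w'+2\lambda\lambda')h\ra .
\]
We bound the second term by $\lambda\|h'\|^2+\|G\|^2/\lambda$ and the third by $\lambda\|h'\|^2+\lambda'^2\|h\|^2/\lambda$. With $A'\le0$ and \eqref{weight}, this gives
\begin{equation}
E_\lambda'\le-2\lambda\|h'\|^2-\frac{w'}2\|h\|^2+\ee^{3s}\|F\|^2 .
\label{decrease}
\end{equation}

The energy $E_\lambda$ has no definite sign, but we claim that $\limsup_{s\to\infty}E_\lambda\ge0$. Pairing \eqref{heq} with $h$ gives, in the sense of distributions,
\[
\frac12\left(\|h\|^2\right)''+\left(\lambda\|h\|^2\right)'=2\|h'\|^2-E_\lambda+\re\la h,G\ra .
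\]
Take a smooth $\eta\ge0$ with support in $(0,1)$ and integral one, and let $\eta_n(s)=\eta(s-n)$. Then
\[
\int\eta_nE_\lambda\,\ud s\ge\int\left(\eta_n\re\la h,G\ra-\frac12\eta_n''\|h\|^2+\eta_n'\lambda\|h\|^2\right)\ud s .
\]
The right-hand side tends to zero as $n\to\infty$, because $h$ and $G$ are square integrable. This proves the claim.

We can therefore integrate \eqref{decrease} up to infinity:
\[
\int_{s_0}^\infty\left(2\lambda\|h'\|^2+\frac{w'}2\|h\|^2\right)\ud s\le E_\lambda(s_0)+\int_{s_0}^\infty\ee^{3s}\|F\|^2\ud s\le2B .
\]
The last step uses $\lambda(s_0)\le1\le w(s_0)$. On $[s_0,S]$ we have $\Lambda\le1/3$ and $h'=\ee^{-\Lambda}(u'-\ee^{-3s}u)$. We restrict the integral to this interval, use $\ee^{-9s}\le w'$ and let $S\to\infty$. The result is
\[
\int_{s_0}^\infty\left(w'\|u\|^2+\ee^{-3s}\|u'\|^2\right)\ud s\le CB ,
\]
which contains the first inequality in \eqref{key}. Finally, \eqref{identities} gives $E'\le\ee^{-3s}\|u'\|^2+\ee^{3s}\|F\|^2$, so that $E\le CB$. Since $A\ge0$, the second inequality follows.
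\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{adm2}, the lemma applies with $p=3/2$. Put $q=\sqrt w\,\|u\|^2$, so that $q\ge\|u\|^2$. From \eqref{key},
\begin{equation}
\|u\|\,\|u'\|\le\sqrt{CBq}+q,\qquad \int_{s_0}^\infty\frac{w'}{\sqrt w}\,q\,\ud s<\infty .
\label{qbound}
\end{equation}
Since $w\to\infty$, the integral of $w'/\sqrt w$ diverges. Hence $\liminf q=0$, and \eqref{cs} gives \eqref{weak}. By \eqref{adm2} the function $\im\la u,F\ra$ is integrable. So the net flux has a limit by \eqref{identities}, and this limit is zero by \eqref{weak}.

Now suppose that $w'\ge\gamma w$. The numbers $\delta_n=\int_n^{n+1}w'\|u\|^2\ud s$ tend to zero, and $\int_n^{n+1}w\|u\|^2\ud s\le\delta_n/\gamma$. Again by \eqref{key},
\[
|q'|\le w'\|u\|^2+2w\|u\|^2+2\sqrt{CBw}\,\|u\| .
\]
Therefore
\[
\sup_{[n,n+1]}q\le\int_n^{n+1}(q+|q'|)\,\ud s\le\left(1+\frac3\gamma\right)\delta_n+2\sqrt{\frac{CB\delta_n}{\gamma}}\longrightarrow0 .
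\]
Together with \eqref{qbound} and \eqref{cs}, this proves \eqref{strong}.
\end{proof}

The proof has three further consequences. First, for the ordering \eqref{example} we have $\|u\|\to0$ and $g\to\infty$. So DeWitt's condition \cite{dewitt} that $\psi$ vanish at $a=0$ holds in $L^2(\R^d\times I)$, although it was not imposed. Second, $p$ is arbitrary in the lemma, so the term $|\psi|^2$ in \eqref{adm} may be multiplied by any positive power of $a$. Third, dust is not needed. Without it one takes $\cH=L^2(\R^d)$ and $F=0$, which includes the vacuum mixmaster universe.

\subsection{Existence of admissible solutions}

Theorem \ref{main} would be empty if \eqref{adm} excluded all nonzero solutions. This has to be ruled out, because the coupling between modes continually feeds those that grow under the barrier. On $\cS$ consider the conserved sesquilinear form
\[
\Omega(u,v)=\la u,v'\ra-\la u',v\ra ,
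\]
for which $\Omega(u,u)$ is $2\ii M$ times the net flux.

\begin{theorem}\label{maximal}
For every model and every repulsive ordering,
\[
\cS_0=\{v\in\cS:\ \Omega(u,v)=0\text{ for all }u\in\cS_0\}.
\]
In particular, $\cS_0$ is infinite-dimensional, and every strictly larger linear subspace of $\cS$ contains a solution with nonzero net flux.
\end{theorem}

In this sense the integrability condition retains exactly half of the solutions, as it does in the isotropic dust model.

\begin{proof}
By Theorem \ref{main} and polarization, $\Omega$ vanishes on $\cS_0\times\cS_0$. This is one inclusion.

For the other we first derive an estimate in a weaker norm. Let $R=(A+4)^{-1}$, which maps the dual space $\cD^*$ to $\cD$, and write $\|x\|_R^2=\la x,Rx\ra$. From $R'=-RA'R$ and \eqref{mono} we get $0\le R'\le6R$. Let $Y$ and $Y^*$ be the mutually dual Hilbert spaces of $\cD$-valued and $\cD^*$-valued functions on $(s_0,\infty)$ with
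\[
\|u\|_Y^2=\int_{s_0}^\infty\ee^{4s}\la u,(A+4)u\ra\,\ud s,\qquad
\|x\|_{Y^*}^2=\int_{s_0}^\infty\ee^{-4s}\|x\|_R^2\,\ud s .
\]
For $z\in C_c^\infty((s_0,\infty);\cD)$, put $h=\ee^{-2s}z$ and $G=\ee^{-2s}Lz$. Then $h''+4h'+(A+4-w)h=G$. The quantity $\tilde E=\|h'\|_R^2+\|h\|^2-w\|h\|_R^2$ satisfies
\begin{align*}
\tilde E'&=2\re\la Rh',G\ra-8\|h'\|_R^2+\la h',R'h'\ra-w'\|h\|_R^2-w\la h,R'h\ra\\
&\le\|G\|_R^2-w'\|h\|_R^2 .
\end{align*}
It vanishes near $s_0$ and for large $s$. With $D=\|Lz\|_{Y^*}^2$, it follows that $\tilde E\le D$ and $\int w'\|h\|_R^2\,\ud s\le D$. In particular, $\|h\|^2\le D+w\|h\|_R^2$. We multiply this by $\ee^{-3s}$, integrate and use \eqref{s0}, to obtain
\begin{equation}
\int_{s_0}^\infty\ee^{-7s}\|z\|^2\ud s\le\|Lz\|_{Y^*}^2 .
\label{carleman}
\end{equation}

Now let $v\in\cS$ be $\Omega$-orthogonal to $\cS_0$. Choose a smooth function $\chi(s)$ that is zero near $s_0$ and one for large $s$. Then $L(\chi v)=2\chi'v'+\chi''v$ lies in $Y^*$. Suppose that $u\in Y$ annihilates $Lz$ for all test functions $z$ as above. Then $Lu=0$ in the sense of distributions, so $u''\in L^2(s_0,S;\cD^*)$ for finite $S$. Together with $u\in L^2(s_0,S;\cD)$, this implies $u'\in L^2(s_0,S;\cH)$, by the intermediate derivative theorem \cite[Ch.~1, Sec.~2]{lm}. So $u$ extends to an element of $\cS_0$, and an integration by parts gives
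\[
\int\la u,L(\chi v)\ra\,\ud s=\int\chi'\,\Omega(u,v)\,\ud s=0 .
\]
By the Hahn-Banach theorem there are therefore test functions $z_n$ with $Lz_n\to L(\chi v)$ in $Y^*$.

To identify the limit of the $z_n$, take $b\in C_c^\infty((s_0,\infty);\cH)$. Let $u_b$ be the solution of $Lu_b=b$ that vanishes for large $s$. It belongs to $Y$, so
\[
\int\la b,z_n\ra\,\ud s=\int\la u_b,Lz_n\ra\,\ud s\longrightarrow\int\la u_b,L(\chi v)\ra\,\ud s=\int\la b,\chi v\ra\,\ud s .
\]
By \eqref{carleman} the $z_n$ are bounded in $L^2(\ee^{-7s}\ud s;\cH)$, and hence $\chi v$ lies in that space. The lemma, with $F=0$ and $p=7/2$, now gives $\int_{s_0}^\infty w'\|v\|^2\ud s<\infty$. By \eqref{s0}, $v\in\cS_0$.

If $\cS_0$ were finite-dimensional, the equality just proved would also give it finite codimension in $\cS\cong\cD\times\cH$, which is impossible. Finally, let a subspace contain $\cS_0$ and carry no net flux. By polarization $\Omega$ vanishes on it, so it equals $\cS_0$.
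\end{proof}

\subsection{Classification of the orderings}

Theorems \ref{fail} and \ref{main} together decide the question for all logarithmico-exponential $f$. These are the functions built from $a$ and real constants by finitely many real algebraic operations, exponentials and logarithms. This class is closed under differentiation. By a theorem of Hardy \cite{hardy}, each of its members is monotone for large $s$, and so has a finite or infinite limit.

\begin{corollary}
Let $f$ be logarithmico-exponential near $a=0$. Then \eqref{weak} holds for all admissible solutions of all models if and only if
\[
\lim_{a\to0}\left|\frac{\ln f(a)}{\ln a}\right|=\infty .
\]
If this condition is not met, \eqref{weak} already fails for Bianchi I.
\end{corollary}

\begin{proof}
Put $\ell=g'/g$, so that $w_f=\ell^2+\ell'$. By l'H\^opital's rule, $(\ln g)/s=\frac12(1-\ln f/\ln a)$ has the same limit as $\ell$. If this limit is finite, the limit of $\ell'$ must be zero. Then $w_f$ converges and is eventually monotone, and Theorem \ref{fail}(a) applies.

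If the limit is infinite, then $1/\ell\to0$. Hence $\ell'/\ell^2\to0$ and $w_f\to\infty$. The limit of $\ee^{3s}w_f'/w_f$ is $+\infty$, since otherwise $\ln w_f$ would be bounded above. Moreover $\min(w_f',1)$ is eventually equal to $w_f'$ or eventually equal to $1$, so its integral diverges. The ordering is thus repulsive, and Theorem \ref{main} applies.
\end{proof}

\section{Conclusion}

We have shown that an operator ordering can remove the flux into the big bang or big crunch well beyond the isotropic dust model. This answers the question of \cite{ds} about scalar fields, and it includes the mixmaster universe without approximation. Power laws do not suffice for this class of models. The ordering \eqref{example} does, and it does not have to be adjusted to the Bianchi type, the number of fields or their potential. Its scale $a_0$ can be as small as one likes, and far above that scale it approaches any preferred power-law ordering.

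Some questions remain open. Our estimates concern the neighborhood of $a=0$. We have not proved normalizability at large $a$ or essential self-adjointness of the Hamiltonian. Potentials that are unbounded below, such as that of the Kantowski-Sachs model, are not covered. The corollary concerns orderings that work for all models at once, so a power law might still suffice for a particular one, such as Bianchi IX without scalar fields.

The constant $C$ in \eqref{key} does not depend on the number of degrees of freedom. The form \eqref{model} also accommodates a lattice scalar field on a homogeneous geometry, whose gradient energy is a nonnegative term proportional to $a^4$. Whether a similar monotonicity argument can handle an inhomogeneous volume element is the natural next question.

\end{document}
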